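\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{CT}{Concentration Theorem}
\theoremstyle{remark}
\newtheorem{Rmk}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Existence thresholds and binding gaps in the Thomas--Fermi--Dirac--von Weizs\"acker model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the set of masses for which the Thomas--Fermi--Dirac--von Weizs\"acker (TFDW) energy of a molecule has a minimizer. When the exchange term is weak and the nuclei are heavy, we prove that this set is an interval $(0,M_c]$, and that the neutral molecule and all of its negative ions have unique ground states. The thresholds in this statement do not depend on the number or the positions of the nuclei. The same holds for atoms of any given minimal charge, which proves Lieb's radial symmetry conjecture for weak exchange. In contrast, for every choice of the coefficients we construct molecules with light nuclei for which the set has arbitrarily many connected components. This answers a question of Aguirre Salazar, Alama and Bronsard.
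\end{abstract}

\section{Introduction}

This paper is about the electron numbers that a molecule can bind in the TFDW model. For $c_1,c_2>0$ and real $u\in H^1(\R^3)$, let
\[
\E_V(u):=\int_{\R^3}\Big(|\nabla u|^2+c_1|u|^{10/3}-c_2|u|^{8/3}-Vu^2\Big)dx+D(u^2),
\qquad D(\rho):=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,
\]
and consider
\[
I_V(M):=\inf\{\E_V(u):\|u\|^2=M\},\qquad \MM_V:=\{M>0: I_V(M)\text{ is attained}\}.
\]
Here $\|\cdot\|$ is the $L^2$ norm. Unless stated otherwise, $V$ is either zero or the potential of $K$ nuclei,
\begin{equation}\label{V}
V(x)=\sum_{k=1}^K\frac{\alpha_k}{|x-r_k|},\qquad \alpha_k>0,\qquad Z:=\sum_{k=1}^K\alpha_k .
\end{equation}
We write $\phi_\rho:=\rho*|x|^{-1}$. A minimizer may be taken nonnegative, and it then solves
\begin{equation}\label{EL}
-\Delta u+\big(\tfrac53c_1u^{4/3}-\tfrac43c_2u^{2/3}+\phi_{u^2}-V\big)u=\mu u .
\end{equation}

Lions \cite{Lions} showed that $(0,Z]\subset\MM_V$, and Le Bris \cite{LeBris} that $\MM_V$ reaches beyond $Z$. Lu and Otto \cite{LO} proved that $\MM_0$ is bounded. Uniform bounds on the excess charge are due to Frank, Nam and Van Den Bosch \cite{FNV} for atoms, and to Wu \cite{Wu} and Chen and Wu \cite{CW} for molecules. The function $I_V$ is continuous and strictly decreasing, with $I_V(0)=0$, and
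\begin{equation}\label{binding}
I_V(M)\le I_V(M-m)+I_0(m),\qquad 0\le m\le M;
\end{equation}
see \cite[Lemma 5]{NV}. Aguirre Salazar, Alama and Bronsard described how existence can fail.

\begin{CT}[{\cite[Theorem 1.1]{AAB}}]
Every minimizing sequence for $I_V(M)$ has a subsequence with $u_n-\sum_{i=0}^Nu^i(\cdot-x^i_n)\to0$ in $H^1$, where $N<\infty$ and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$. The masses $m^i=\|u^i\|^2>0$ add up to $M$, the function $u^0$ attains $I_V(m^0)$, the other $u^i$ attain $I_0(m^i)$, and $I_V(M)=I_V(m^0)+\sum_{i\ge1}I_0(m^i)$.
\end{CT}

These results leave two basic questions open. The first, raised in \cite{AAB}, is whether $\MM_V$ is an interval, so that a single critical mass separates existence from splitting. The second is Lieb's conjecture from 1981 that every minimizer for an atom is radial. He proved that minimizers are symmetric decreasing when $M\le Z$ \cite[Theorem 8.6]{Lieb81}; see also the discussion in \cite{NV}. For $c_2=0$ both questions are settled by convexity in $u^2$ \cite{BBL}. For any $c_2>0$ convexity fails, and electrons can leave the molecule as self-bound droplets.

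Recent progress concerns the sharp-interface limit $c_1c_2\to\infty$. Chodosh and Gianocca \cite{CG} classified the minimizers of the liquid drop model. Deng, Hu and Luo \cite{DHL} did the same in the presence of one nucleus, and showed that $\MM_V$ is an interval for an atom when the interface is thin enough. We know of no result, in either direction, on the first question for molecules.

Our first theorem answers both questions when $c_1c_2$, the scale-invariant strength of exchange, is small.

\begin{Th}\label{T1}
There are universal constants $Z_0,\eps_0>0$, and for each $z>0$ a constant $\eps(z)>0$, with the following property. Let $V$ be as in \eqref{V}, and assume either
\begin{enumerate}
\item[(a)] $K$ and $r_1,\dots,r_K$ are arbitrary, $\alpha_k\ge Z_0c_1^{-3/2}$ for all $k$, and $c_1c_2\le\eps_0$; or
\item[(b)] $K=1$, $Z\ge z\,c_1^{-3/2}$, and $c_1c_2\le\eps(z)$.
\end{enumerate}
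Then there is $M_c\in(Z,\infty)$ such that:
\begin{enumerate}
\item[(i)] $\MM_V=(0,M_c]$.
\item[(ii)] For $Z\le M\le M_c$ the minimizer is unique up to sign, and $I_V$ is strictly convex on $[Z,M_c]$.
\item[(iii)] If $K=1$, then every minimizer, of any mass, is up to sign a nonincreasing function of $|x-r_1|$.
\end{enumerate}
\end{Th}

In particular, for given $c_1$, one smallness condition on $c_2$ yields Lieb's conjecture for all $Z\ge1$ and all $M$. Uniqueness for small $c_2$ with the nuclei held fixed goes back to Le Bris \cite{LeBris}; see Ricaud \cite{Ricaud} for crystals. Theorem \ref{T1} goes further in two ways. It is uniform over all molecules, however large. It also holds up to and beyond the threshold, where droplets at arbitrary distances compete with the bound state.

Our second theorem shows that the answer to the first question is negative in general. It requires no condition on the coefficients.

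\begin{Th}\label{T2}
For all $c_1,c_2>0$ and every integer $Q\ge1$, there is a potential \eqref{V} with $K=12Q$ nuclei for which $\MM_V$ has at least $Q+1$ connected components.
\end{Th}

Thus, as electrons are added, a molecule can lose its ground state and regain it any number of times. The charges in the example are small, and it shows that the lower bound on $\alpha_k$ in (a) cannot be dropped.

Both proofs use the following fact, which answers another question from \cite{AAB}. It was obtained for thin interfaces in \cite{DHL}. A short general proof is given in Appendix~\ref{appB}.

\begin{Prop}\label{mu}
Let $c_1,c_2>0$, and let $0\le V\in L^{3/2}+L^\infty$ vanish at infinity. Then every minimizer of $I_V(M)$ has $\mu<0$.
\end{Prop}

Theorem \ref{T1} rests on two estimates. The first (Proposition \ref{work}) says that the molecule is surrounded by an electrostatic barrier whose height is bounded below independently of the geometry. The second (Proposition \ref{key}) bounds the energy of an arbitrary state from below by that of a reference solution plus the free energy $\E_0$ of a remainder. The remainder is cut out with a harmonic function, which produces no localization error, and the barrier pays for all other errors. No information on the shape of the droplets is needed.

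For Theorem \ref{T2} we reduce the energy to one of point charges, in the spirit of \cite{AAB}. We then use the six-point configuration with which Di Marino, Lewin and Nenna \cite{DLN} showed that fractional nuclei can bind two or four Schr\"odinger electrons but not three. The new difficulty is that TFDW mass is not quantized, and optimal droplets are not known to have a unique mass. We place a second nucleus next to each site in order to select one mass.

\begin{Rmk}
\begin{enumerate}
\item In the setting of Theorem \ref{T1}, formula \eqref{formula} below expresses $I_V(M)$ for all $M\ge Z$ through $I_0$ and one convex function. When splitting occurs, $m^0\ge Z$ by \cite[Theorem 1.2]{AAB}, so $u^0$ is one of the unique minimizers in (ii).
\item We have not computed $\eps_0$ or $\eps(z)$, and we do not claim that Theorem \ref{T1} covers the physical coefficients. For atoms with general coefficients, and for $V=0$, the two questions remain open. Theorem \ref{T2} and Proposition \ref{mu} do cover the physical coefficients.
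\end{enumerate}
\end{Rmk}

\section{Uniform bounds and decay of solutions}\label{S2}

Set $u(x)=\ell^{-2}\tilde u(x/\ell)$ with $\ell=(5c_1/3)^{3/2}$. This multiplies masses and charges by $\ell$ and turns the local nonlinearity into
\[
F(s):=\tfrac35s^{10/3}-\tfrac34b\,s^{8/3},\qquad b:=\tfrac{20}9c_1c_2 .
\]
We use this normalization in Sections \ref{S2} and \ref{S3}, with $b\le1$. After renaming constants, the hypotheses read $\alpha_k\ge Z_0$ in case (a), and $K=1$, $z\le Z\le Z_0$ in case (b). Constants $c,C$ are universal in case (a) and depend only on $z$ in case (b). By ``small $b$'' we mean $b$ below such a constant. Let
\[
d(x):=\min_k|x-r_k| .
\]

In this section a \emph{solution} is a positive $u\in H^1$, together with a number $\nu>0$, such that
\begin{equation}\label{sol}
\Delta u=Uu,\qquad U=W+u^{4/3}-\xi,\qquad W=\nu+\phi_{u^2}-V,
\end{equation}
for some measurable $\xi$ with $0\le\xi\le bu^{2/3}$. Equation \eqref{EL} is the case $\xi=bu^{2/3}$, $\nu=-\mu$. A solution lies in $H^2$, so it is continuous and vanishes at infinity. Away from the nuclei $\Delta W=-4\pi u^2$. Moreover $W\to-\infty$ at the nuclei and $W\to\nu$ at infinity. Since $u>0$, we have $-\Delta+U\ge0$.

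We use the maximum principle in this form: a continuous function $g$ that is subharmonic on $\{g>0\}$, and has $\limsup g\le0$ at the boundary of its domain and at infinity, is nonpositive. We also use the Keller--Osserman bound: if $p>1$ and $\Delta g\ge cg^p$ on $B_r(x)\cap\{g>0\}$, then $g(x)\le Cr^{-2/(p-1)}$.

The first lemma uses the methods of Benguria and Lieb \cite{BL} and Solovej \cite{Solovej}. Let
\[
\nu_0:=\max_{s\ge0}\,(21s+s^{2/3}-s^{4/3}).
\]

\begin{Lem}\label{upper}
A solution with $\nu\le\nu_0$ satisfies $W+20u\le\nu_0$ everywhere, and $u+|W|\le C$ on $\{d\ge1\}$. If $\nu=\nu_0$, then $\|u\|^2\le Z$.
\end{Lem}

\begin{proof}
The function $T=W+20u$ satisfies
\[
\Delta T=20u\big(T-(20+\tfrac\pi5)u+u^{4/3}-\xi\big)\ge20u(T-\nu_0)
\]
away from the nuclei, so $T\le\nu_0$. If $\nu=\nu_0$ this gives $\phi_{u^2}\le V$, and averaging over large spheres gives $\|u\|^2\le Z$.

Put $\Phi:=\nu_0-W\ge20u$, and fix a radial $g\in C_c^\infty(B_{1/2})$ with $\|g\|=1$. Testing $-\Delta+U\ge0$ with translates of $g$ and using Jensen's inequality, we get
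\[
\Psi:=g^2*\Phi-\nu_0-\|\nabla g\|^2\le(g^2*u^2)^{2/3}.
\]
Hence $\Delta\Psi=4\pi g^2*u^2\ge4\pi\Psi_+^{3/2}$ on $\{d>1/2\}$, and the Keller--Osserman bound gives $\Psi\le C$ on $\{d\ge1\}$. On that set $\Phi\le g^2*\Phi$ by subharmonicity.
\end{proof}

We now fix
\[
A:=200/\pi,\qquad \varrho:=\big(6/(\nu_0+1)\big)^{1/2},\qquad Z_0:=2A/\varrho,\qquad \nu_*:=\min\{1,z^2/8\},
\]
where $z:=Z_0$ in case (a). We call a solution \emph{regular} if $\nu\le\nu_*$, or if $\nu\le\nu_0$ and $\|u\|^2\ge Z$. The next lemma says that a regular solution leaves no nucleus bare.

\begin{Lem}\label{lower}
There are constants $c(r)>0$, $r>0$, such that for small $b$ every regular solution satisfies $u\ge c(r)$ on $\{d\le r\}$.
\end{Lem}

\begin{proof}
It suffices to prove $u\ge c$ on a ball of fixed radius about each $r_k$. Indeed, $\Delta u\le(\nu_0+1)u$ where $u\le1$, so outside that ball $u$ dominates a small fixed multiple of $e^{-\sqrt{\nu_0+1}\,|x-r_k|}/|x-r_k|$.

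\emph{Case (a).} Since $u\le\Phi/20$, we have $\Delta\Phi\le\frac2A\Phi^2$ away from the nuclei. With $r=|x-r_k|$, let
\[
\varphi:=Ar^{-1}(\sqrt r+\sqrt\varrho)^{-2}.
\]
Then
\[
\Delta\varphi=\tfrac32Ar^{-2}(\sqrt r+\sqrt\varrho)^{-4}+\tfrac12Ar^{-5/2}(\sqrt r+\sqrt\varrho)^{-3}\ge\tfrac2A\varphi^2 .
\]
As $\alpha_k>A/\varrho$, the difference $\varphi-\Phi$ tends to $-\infty$ at every nucleus. Hence $\Phi\ge\varphi$. Since $A/4>6+\pi^2$, it follows that $W\le-1-\pi^2/\varrho^2$ on $B_\varrho(r_k)$.

Let $g$ be the first Dirichlet eigenfunction of this ball, with maximum $1$, and let $\tau:=\min u/g$. Suppose $\tau<1$. Near a point where $u=\tau g$ we have $u<1$, so $-\Delta u\ge(\pi/\varrho)^2u$ and $u-\tau g\ge0$ is superharmonic. The contact set is therefore open, and $u\equiv\tau g$ in the ball. This is false near the boundary. So $u\ge g$, and $g\ge\frac12$ on $B_{\varrho/2}(r_k)$.

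\emph{Case (b).} Let $r_1=0$, and suppose that $b\to0$ and $\inf_{B_1}u\to0$ along a sequence of regular solutions. Since $20u\le\Phi\le\nu_0+Z_0/|x|$, the potentials $U$ are bounded in $L^2_{\rm loc}$. By Harnack's inequality \cite{AS}, $u\to0$ locally uniformly. Averaging $\phi_{u^2}\le\nu_0+V$ over the unit sphere then shows that $\int u^2/|x|\le C$.

We follow Lieb's multiplier argument \cite{Lieb84}, with the superharmonic weight $\omega=(L^2+|x|^2)^{-1/2}$. Multiplying \eqref{sol} by $\omega u$ gives $\int\omega Uu^2\le0$. Since $|x-y|\le\omega(x)^{-1}+\omega(y)^{-1}$ and $u^{4/3}-\xi\ge-b^2/4$, we get
\[
\frac12\Big(\int\omega u^2\Big)^2\le\int\omega u^2\phi_{u^2}\le\frac CL+\frac{b^2}4\int\omega u^2 .
\]
Thus $\int_{|x|>L}u^2/|x|\le C(L^{-1/2}+b^2)$ for every $L$, and so $\int u^2/|x|\to0$.

Testing $-\Delta+U\ge0$ with $e^{-Z|x|/2}$ and using Newton's theorem now gives $\liminf\nu\ge z^2/4>\nu_*$. Multiplying \eqref{sol} by $u$ gives $(\nu-b^2/4)\|u\|^2\le Z\int u^2/|x|$, so $\|u\|\to0$. This contradicts regularity.
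\end{proof}

We come to the barrier. In physical terms, it is a lower bound on the work function that holds for every arrangement of the nuclei.

\begin{Prop}\label{work}
There are constants $R_0\ge2$ and $q>0$ such that, for small $b$, every regular solution satisfies $W\ge q/d$ on $\{d\ge R_0\}$.
\end{Prop}

\begin{proof}
For $\beta\ge0$ let $T_\beta:=W+\beta u$. Away from the nuclei,
\begin{equation}\label{Tb}
\Delta T_\beta\le\beta uT_\beta-\big(4\pi+\beta^2-\beta u^{1/3}\big)u^2 .
\end{equation}
We prove positivity of $T_\beta$ for large $\beta$, and then lower $\beta$ to zero while moving away from the nuclei.

\emph{Step 1.} By Lemmas \ref{upper} and \ref{lower}, there is a constant $a\ge1$ with $T_a\ge1$ on $\{d=1\}$ and $u^{1/3}\le a/2$ on $\{d\ge1\}$. On $\{d>1\}$, \eqref{Tb} gives
\[
\Delta T_a\le auT_a-\tfrac12a^2u^2\le\tfrac12(T_a)_+^2 .
\]
The function $g=|x-r_k|^{-2}$ satisfies $\Delta g=2g^2$, and $g\le1$ on $\{d=1\}$. Comparing with it for each $k$, we find
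\begin{equation}\label{Ta}
T_a\ge d^{-2}\quad\text{on }\{d\ge1\}.
\end{equation}

\emph{Step 2.} Let $Y:=u/a-W$. On $\{d>1\}$ we have $W\ge-au$, so $Y\le2au$. Where $Y>2ab^3$ we therefore have $u>b^3$, and
\[
\Delta Y\ge4\pi u^2-u^2-bu^{5/3}\ge u^2\ge Y^2/(4a^2).
\]
The Keller--Osserman bound for $Y-2ab^3$ yields
\begin{equation}\label{uW}
u\le aW+C(d^{-2}+b^3)\quad\text{on }\{d\ge2\}.
\end{equation}
Hence there is a constant $R_1\ge2$ such that, for small $b$, we have $u\le1$ wherever $d\ge R_1$ and $W\le R_1^{-2}$. By \eqref{Tb},
\begin{equation}\label{super}
-\Delta T_\beta\ge u(u-\beta T_\beta)\quad\text{on }\{d>R_1,\ T_\beta<R_1^{-2}\}.
\end{equation}

\emph{Step 3.} Suppose that $0\le\beta\le a$, $r\ge R_1$, $b^3\le r^{-2}$, and $T_\beta\ge0$ on $\{d\ge r\}$. We claim that
\begin{equation}\label{gain}
T_\beta\ge\delta\max\{r^{-2},u\}\quad\text{on }\{d=2r\},
\end{equation}
with a constant $\delta>0$ independent of $r$ and $\beta$.

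Let $d(x)=2r$, so that $r\le d\le3r$ on $B_r(x)$. On this ball put
\[
g(y):=\frac{r^2-|y-x|^2}{1200\,a^2r^4}.
\]
Where $T_\beta<g$, \eqref{Ta} gives $au\ge T_a-T_\beta\ge r^{-2}/10$, and hence $\beta T_\beta\le u/2$. By \eqref{super}, on that set
\[
-\Delta T_\beta\ge\frac{u^2}2\ge\frac1{200\,a^2r^4}=-\Delta g .
\]
The maximum principle gives $T_\beta(x)\ge g(x)=cr^{-2}$. Then \eqref{uW} gives $u(x)\le aT_\beta(x)+Cr^{-2}\le CT_\beta(x)$, which proves \eqref{gain}.

\emph{Step 4.} Let $\beta':=(\beta-\delta)_+$. By \eqref{gain}, $T_{\beta'}\ge0$ on $\{d=2r\}$. By \eqref{super}, $T_{\beta'}$ is superharmonic on the part of $\{d>2r\}$ where it is negative. Hence $T_{\beta'}\ge0$ on $\{d\ge2r\}$.

Starting from $(\beta,r)=(a,R_1)$, we reach $\beta=0$ after $\lceil a/\delta\rceil$ such steps. The condition $b^3\le r^{-2}$ holds at each of them if $b$ is small. One more use of \eqref{gain} gives a constant $R_0$ with $W\ge c$ on $\{d=R_0\}$. Since $W$ is superharmonic, $W\ge cR_0/|x-r_k|$ on $\{d\ge R_0\}$ for every $k$.
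\end{proof}

\begin{Lem}\label{decay}
Suppose in addition that $\xi\le q/(2d)$ on $\{d\ge R_0\}$. Then $U\ge q/(2d)$ on that set, and $u\le Ce^{-c\sqrt d}$ on $\{d\ge1\}$.
\end{Lem}

\begin{proof}
The first claim is immediate. If $d(x)=2r\ge2R_0$, then $\Delta u\ge\kappa^2u$ on $B_r(x)$ with $\kappa^2=q/(6r)$. By Lemma \ref{upper} and comparison with the radial solution, $u(x)\le C\kappa r/\sinh(\kappa r)$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

We will fix a large constant $R>2R_0$, depending only on the constants of Section \ref{S2}, and then take $b$ small depending on $R$.

To construct reference solutions we weaken the exchange term far from the nuclei, as in the penalization method of del Pino and Felmer \cite{dPF}. For $s\ge0$ let
\[
\xi(x,s):=\begin{cases}bs^{2/3},&d(x)\le R,\\ b\min\{s^{2/3},1/d(x)\},&d(x)>R,\end{cases}
\qquad
\tilde F(x,s):=\tfrac35s^{10/3}-\int_0^s2\tau\,\xi(x,\tau)\,d\tau .
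\]
For $u\ge0$, let $G_\nu(u)$ be $\E_V(u)+\nu\|u\|^2$ with $F$ replaced by $\tilde F$.

For $\nu>0$ this functional is coercive in $H^1$. Indeed, $V+b/d\le\nu/2$ outside a large ball, and inside the ball $u^{10/3}$ controls the negative terms. These terms are weakly continuous, so minimizers exist. If $\nu_n\to\nu>0$, then minimizers of $G_{\nu_n}$ converge along a subsequence to a minimizer of $G_\nu$. The convergence is strong in $H^1$, because $\min G_\nu$ is concave, hence continuous, in $\nu$. A minimizer is either zero or a solution in the sense of \eqref{sol}. It is nonzero when $\nu\le\nu_*$, because $\nu_*<\alpha_1^2/4$.

Let $u_0$ be a minimizer of $G_\nu$ that is a regular solution, and let $U,W$ be its potentials. We have $\xi\le Cb$ on $\{R_0\le d\le R\}$ and $\xi\le b/d$ on $\{d>R\}$. So for $b$ small, Lemma \ref{decay} applies with constants independent of $R$. We may therefore take $R$ so large that
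\begin{equation}\label{Rchoice}
u_0^{2/3}\le\frac1d,\qquad 4\pi u_0^{1/2}\le\frac32U,\qquad u_0^{3/2}\le\frac q{40R}\qquad\text{on }\Omega:=\{d>R\}.
\end{equation}
By the first bound, the penalization is inactive. Thus $u_0$ solves \eqref{EL} with $\mu=-\nu$, and $G_\nu(u_0)=\E_V(u_0)+\nu\|u_0\|^2$.

Let $t$ be the capacitary potential of $\{d\le R\}$: it equals $1$ on that set, is harmonic in $\Omega$, and vanishes at infinity. Put $\chi:=1-t$. The maximum principle and Proposition \ref{work} give
\begin{equation}\label{Wt}
t\ge R/d,\qquad W\ge\frac qR\,t+\nu\chi\qquad\text{in }\Omega .
\end{equation}
The first bound and the gradient estimate for nonnegative harmonic functions show that $\chi$ is Lipschitz. Testing $\Delta\chi=0$ with $\chi\varphi\in H^1_0(\Omega)$, $\varphi\in C_c^\infty(\R^3)$, gives $\Delta\chi^2=2|\nabla\chi|^2$ in $\mathcal D'(\R^3)$. Consequently
\begin{equation}\label{noIMS}
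\int|\nabla(\chi f)|^2=\int\chi^2|\nabla f|^2\qquad\text{for all }f\in\dot H^1(\R^3).
\end{equation}

\begin{Prop}\label{key}
For $R$ large and then $b$ small, there is a constant $\gamma>0$ such that the following holds. Let $u_0$ be a regular minimizer of $G_\nu$. Let $0\le u\in H^1$, and put $v:=u-u_0$ and $w:=\chi v_+$. Then
\begin{align}
G_\nu(u)&\ge G_\nu(u_0)+\gamma\int tv^2,\label{key1}\\
\E_V(u)+\nu\|u\|^2&\ge\E_V(u_0)+\nu\|u_0\|^2+\E_0(w)+\nu\|w\|^2+\gamma\int tv^2 .\label{key2}
\end{align}
\end{Prop}

\begin{proof}
Write $F(u|u_0):=F(u)-F(u_0)-F'(u_0)v$. By the equation for $u_0$,
\begin{equation}\label{expand}
\E_V(u)+\nu\|u\|^2-G_\nu(u_0)=\int\big(|\nabla v|^2+Wv^2+F(u|u_0)\big)+D(u^2-u_0^2).
\end{equation}
The difference $G_\nu(u)-G_\nu(u_0)$ is given by the same expression with $\tilde F$ in place of $F$.

\emph{Step 1: the region $d\le R$, where $\tilde F=F$.} Let $\theta:=\frac\pi2(d-R_0)_+/(R-R_0)$. Then
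\[
|\nabla v|^2=|\nabla(v\cos\theta)|^2+|\nabla(v\sin\theta)|^2-|\nabla\theta|^2v^2 .
\]
We apply $-\Delta+U\ge0$ to $v\cos\theta$, extended by zero to $\Omega$. Using $\sin\theta\ge2\theta/\pi$ and Lemma \ref{decay}, we obtain
\begin{equation}\label{IMS}
\int_{d\le R}\big(|\nabla v|^2+Uv^2\big)\ge\frac1{(R-R_0)^2}\int_{d\le R}\Big(\frac{q(d-R_0)_+^2}{2d}-\frac{\pi^2}4\Big)v^2 .
\end{equation}
The bracket is nonnegative for $d\ge R_2$, where $R_2$ is a constant independent of $R$.

Next, let $P_p(s):=s^{2p}-1-p(s^2-1)$. For $p>1$ this is positive on $[0,\infty)$ except for a double zero at $s=1$. Hence $P_{5/3}\ge c(s-1)^2$ and $P_{4/3}\le CP_{5/3}$. Since $u_0\ge c(R)$ on $\{d\le R\}$, for $b$ small we have there
\begin{equation}\label{conv}
F(u|u_0)-(U-W)v^2=\tfrac35u_0^{10/3}P_{5/3}(u/u_0)-\tfrac34b\,u_0^{8/3}P_{4/3}(u/u_0)\ge c\,u_0^{4/3}v^2,
\end{equation}
with $c$ independent of $R$. On $\{d\le R_2\}$ we have $u_0\ge c(R_2)$. So for $R$ large, half of \eqref{conv} absorbs the negative part of \eqref{IMS}. The region $\{d\le R\}$ therefore contributes at least $\gamma\int_{d\le R}v^2$ to the integral in \eqref{expand}, for some $\gamma>0$.

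\emph{Step 2: proof of \eqref{key1}.} In $\Omega$, the function $s\mapsto\tilde F(x,s)+\frac{5b}{3d}s^2$ is convex. By \eqref{Wt},
\[
Wv^2+\tilde F(u|u_0)\ge\Big(\frac qR-\frac{5b}{3R}\Big)tv^2 .
\]
Since $D\ge0$, this and Step 1 prove \eqref{key1}.

\emph{Step 3: the local terms of \eqref{key2} in $\Omega$.} By \eqref{noIMS} and \eqref{Wt},
\begin{equation}\label{quad}
\int_\Omega\big(|\nabla v|^2+Wv^2\big)\ge\|\nabla w\|^2+\nu\|w\|^2+\frac qR\int_\Omega tv^2 .
\end{equation}
We have $F''(s)=\frac{14}3s^{4/3}-\frac{10}3bs^{2/3}$. Thus $F''(u_0+s)\ge F''(s)-\frac{10}3bu_0^{2/3}$ for $s\ge0$, and $F''\ge-\frac{10}3bu_0^{2/3}$ on $[0,u_0]$. Integrating twice gives $F(u|u_0)\ge F(v_+)-\frac53bu_0^{2/3}v^2$. Moreover,
\begin{equation}\label{mono}
\frac{d}{ds}\Big(F(s)+\frac{b^2}4s^2\Big)=2s\Big(s^{2/3}-\frac b2\Big)^2\ge0,
\end{equation}
and $0\le v_+^2-w^2\le2tv^2$. With \eqref{Rchoice} and \eqref{Wt}, we conclude that
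\begin{equation}\label{loc}
F(u|u_0)\ge F(w)-\Big(\frac{5b}{3R}+\frac{b^2}2\Big)tv^2\qquad\text{in }\Omega .
\end{equation}

\emph{Step 4: the Coulomb term.} Let $\psi:=\phi_{w^2}$. We use $D(\sigma)\ge\int\sigma f-\frac1{8\pi}\|\nabla f\|^2$ with $f=\chi^2\psi$. Two applications of \eqref{noIMS} give $\|\nabla f\|^2\le\|\nabla\psi\|^2=8\pi D(w^2)$. Since $\chi^2u^2\ge w^2$ and $\psi\ge0$,
\begin{equation}\label{coul}
D(u^2-u_0^2)\ge D(w^2)-\int w^2\,\phi_{\chi^2u_0^2}.
\end{equation}

We must bound the last potential without counting the nuclei. Let $g:=u_0^{3/2}$, so that $\Delta g=\frac32Ug+|\nabla g|^2/(3g)$. By the Cauchy--Schwarz inequality and \eqref{Rchoice}, in $\mathcal D'(\R^3)$,
\[
\Delta(\chi^2g)=2g|\nabla\chi|^2+4\chi\nabla\chi\cdot\nabla g+\chi^2\Delta g
\ge\tfrac32U\chi^2g-10g|\nabla\chi|^2\ge4\pi\chi^2u_0^2-\frac q{4R}|\nabla\chi|^2 .
\]
Hence $\Xi:=\frac q{8R}(1-\chi^2)-\chi^2g$ satisfies $-\Delta\Xi\ge4\pi\chi^2u_0^2$ on $\R^3$. As $\Xi$ vanishes at infinity,
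\[
\phi_{\chi^2u_0^2}\le\Xi\le\frac q{4R}\,t .
\]
We insert this in \eqref{coul} and add \eqref{quad} and \eqref{loc}. The coefficient of $\int_\Omega tv^2$ is then at least $\frac{3q}{4R}-\frac{5b}{3R}-\frac{b^2}2$, which exceeds $\frac q{2R}$ for small $b$. Together with Step 1, this proves \eqref{key2}.
\end{proof}

The reference solutions form a single branch, which begins at the neutral molecule.

\begin{Lem}\label{branch}
There is $\nu_1\in(b^2/4,\nu_0]$ such that for $0<\nu\le\nu_1$ the functional $G_\nu$ has a unique minimizer $u_\nu$, which is regular. The map $\nu\mapsto u_\nu$ is continuous and bounded in $H^1$. The mass $M(\nu):=\|u_\nu\|^2$ is strictly decreasing, with $M(\nu_1)=Z$ and $\overline M:=M(0^+)<\infty$. The function $J$ defined on $[Z,\overline M)$ by $J(M(\nu)):=\E_V(u_\nu)$ is continuous and strictly convex.
\end{Lem}

\begin{proof}
If $\nu\le\min\{\nu_*,q/R\}$, then minimizers are regular, and \eqref{Wt} gives $W\ge\nu$ in $\Omega$. Averaging over large spheres shows that their mass is at least $Z$.

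Let $\nu_1$ be the largest $\nu\le\nu_0$ for which some minimizer has mass at least $Z$. It exists by the compactness noted above, and $\nu_1>b^2/4$ for small $b$. Comparing the two functionals shows that for $\nu<\nu'$, a minimizer of $G_\nu$ has at least the mass of a minimizer of $G_{\nu'}$. So for every $\nu\le\nu_1$ there is a regular minimizer. It is unique by \eqref{key1}, and hence continuous in $\nu$.

If $\nu_1=\nu_0$, then $M(\nu_1)\le Z$ by Lemma \ref{upper}. Otherwise $u_{\nu_1}$ is a limit of minimizers with $\nu>\nu_1$, and again $M(\nu_1)\le Z$. The bound $20u_\nu\le\nu_0+V$ and Lemma \ref{decay} show that the masses are bounded. Since $\E_V(u_\nu)\le0$, so are the $H^1$ norms.

Finally, for $\nu\ne\nu'$ the functions $u_\nu$ and $u_{\nu'}$ differ, because their multipliers do. Hence
\[
\E_V(u_{\nu'})+\nu M(\nu')>\E_V(u_\nu)+\nu M(\nu).
\]
Adding the same inequality with $\nu$ and $\nu'$ exchanged shows that $M(\nu)$ is strictly decreasing. The inequality also says that $J$ has a strict supporting line at each point.
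\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We first show that for every $M\ge Z$,
\begin{equation}\label{formula}
I_V(M)=\inf\big\{J(M')+I_0(M-M'):\ Z\le M'\le M,\ M'<\overline M\big\},
\end{equation}
and that every nonnegative minimizer of mass $M$ is one of the $u_\nu$.

The inequality ``$\le$'' follows from \eqref{binding}. For the converse, let $u\ge0$ have mass $M$, and put
\[
m(\nu):=\|\chi(u-u_\nu)_+\|^2,\qquad f(\nu):=M(\nu)+m(\nu)-M .
\]
The function $f$ is continuous on $(0,\nu_1]$, and \eqref{key2} gives
\begin{equation}\label{match}
\E_V(u)\ge J(M(\nu))+I_0(m(\nu))+\nu f(\nu)+\gamma\int t(u-u_\nu)^2 .
\end{equation}
There are three cases.

If $f(\nu)=0$ for some $\nu$, then \eqref{match} reads
\begin{equation}\label{matched}
\E_V(u)\ge J(M(\nu))+I_0(M-M(\nu))+\gamma\int t(u-u_\nu)^2 .
\end{equation}

If $f>0$ everywhere, take $\nu=\nu_1$, so that $m(\nu_1)>M-Z$. By \eqref{mono} and $\nu_1>b^2/4$, multiplying a function by a constant in $[0,1]$ does not increase $\E_0+\nu_1\|\cdot\|^2$. So $m\mapsto I_0(m)+\nu_1m$ is nondecreasing, and \eqref{matched} holds again.

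If $f<0$ everywhere, we use that $I_0$ is decreasing. Then \eqref{matched} holds for every $\nu$, with an additional term $-\nu M$ on the right, and we let $\nu\to0$.

This proves \eqref{formula}. Now let $u$ be a minimizer. In the first two cases, \eqref{matched} and \eqref{formula} force $u=u_\nu$. In the third case they give $\gamma\int t(u-u_\nu)^2\le\nu M$. Then $u_\nu\rightharpoonup u$ in $H^1$ as $\nu\to0$, so $u$ solves \eqref{EL} with $\mu=0$. Proposition \ref{mu} excludes this.

Thus the set $S:=\MM_V\cap[Z,\infty)$ consists of those $M\in[Z,\overline M)$ with $I_V(M)=J(M)$. For such $M$ the nonnegative minimizer is unique and positive. Any minimizer is continuous and has this function as its modulus, so it is unique up to sign.

To see that $S$ is an interval, let $Z\le M_1<M_2<\overline M$ with $M_1\notin S$. By \eqref{formula} there is $m\in(0,M_1-Z]$ with $I_0(m)<J(M_1)-J(M_1-m)$. Convexity of $J$ gives $I_0(m)<J(M_2)-J(M_2-m)$, so $M_2\notin S$.

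By continuity, $S$ is closed in $[Z,\overline M)$. Estimate \eqref{mubound} bounds $\nu$ from below along minimizers of mass at least $Z$ that are bounded in $H^1$. Hence $M_c:=\sup S<\overline M$. For $b^2/4\le\nu\le\nu_1$ we have $\E_0+\nu\|\cdot\|^2\ge0$ by \eqref{mono}, so $u_\nu$ is a minimizer by \eqref{key2}. Hence $S=[Z,M_c]$ with $M_c>Z$. Since $(0,Z]\subset\MM_V$, this proves (i) and (ii).

For (iii) let $r_1=0$. The case $M\le Z$ is \cite[Theorem 8.6]{Lieb81}. For $M\ge Z$, the positive minimizer $u$ is radial by uniqueness. Since $U\to-\infty$ at the origin, $u'<0$ for small radii. Suppose $(s_1,s_2)$ is a maximal interval on which $u'>0$. Then $0<s_1<s_2<\infty$ and $U(s_1)\ge0\ge U(s_2)$, so $s_2<R_0$ by Lemma \ref{decay}. For small $b$, the function $s^{4/3}-bs^{2/3}$ is positive and increasing on $[c(R_0),\infty)$. It follows that $W(s_2)<\min\{W(s_1),0\}$. This is impossible, because $W$ is superharmonic on $\{|x|>s_1\}$ and tends to $\nu>0$.
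\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

From now on $c_1,c_2>0$ are arbitrary, and constants may depend on them. Let
\[
e_*:=\inf_{m>0}\frac{I_0(m)}m\in\Big[-\frac{c_2^2}{4c_1},0\Big),\qquad \G(u):=\E_0(u)-e_*\|u\|^2\ge0 .
\]
A \emph{droplet} is a nonzero $u\ge0$ with $\G(u)=0$. Droplets are minimizers for $I_0$, so their masses are bounded above by \cite{LO}. Their masses are bounded away from zero by \eqref{small}. By Proposition \ref{mu} and \eqref{EL}, a droplet and its gradient decay exponentially.

We need a localization formula, of the type used in \cite{NV}, whose error is smaller than a Coulomb interaction.

\begin{Lem}\label{cut}
Let $u\in H^1$, $x_0\in\R^3$ and $L\ge1$. There are functions $\zeta,\eta\ge0$ with $\zeta^2+\eta^2=1$ and $|\nabla\zeta|,|\nabla\eta|\le2$, such that $\zeta=1$ on $B_L(x_0)$, $\zeta=0$ outside $B_{2L}(x_0)$, and
\[
\E_0(u)\ge\E_0(\zeta u)+\E_0(\eta u)+\int\eta^2u^2\,\phi_{\zeta^2u^2}-CL^{-8/7}.
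\]
The constant depends on $u$ only through a bound for $\|u\|_{H^1}$.
\end{Lem}

\begin{proof}
Let $\ell=L^{1/7}$. The annulus $B_{2L}(x_0)\setminus B_L(x_0)$ contains a concentric shell $\Sigma$ of width $\ell$ with $\|u\|^2_{H^1(\Sigma)}\le C\ell/L$. Let $\zeta,\eta$ vary only in $\Sigma$, with gradients at most $2/\ell$. The error in the gradient term is at most $C/(\ell L)$, and the error in the $|u|^{10/3}$ term has the favorable sign. Sobolev's inequality holds on $\Sigma$ with a uniform constant, so the error in the $|u|^{8/3}$ term is at most $C(\ell/L)^{4/3}$.
\end{proof}

\begin{Lem}\label{drops}
Let $u_n\ge0$ have bounded mass and satisfy $\G(u_n)\to0$. Along a subsequence,
\[
u_n-\sum_iu^i(\cdot-x_n^i)\to0\quad\text{in }H^1,
\]
where the sum is finite or empty, the $u^i$ are droplets with masses $m^i$, and $|x_n^i-x_n^j|\to\infty$ for $i\ne j$. Moreover,
\begin{equation}\label{inter}
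\G(u_n)\ge(1-o(1))\sum_{i<j}\frac{m^im^j}{|x_n^i-x_n^j|}.
\end{equation}
\end{Lem}

\begin{proof}
If the masses tend to zero, then $u_n\to0$ in $H^1$. If they tend to $M>0$, then $I_0(M)=e_*M$ and the normalized sequence is minimizing. The Concentration Theorem gives the decomposition. Each piece is a droplet, because the nonnegative numbers $\G(u^i)$ add up to zero.

Suppose there are at least two pieces, and let $\lambda_n$ be the least distance between the centers. Apply Lemma \ref{cut} about each center in turn, with $L=\lambda_n^{9/10}$. The errors are $O(\lambda_n^{-36/35})$. The localized pieces have masses $m^i+o(1)$ and lie in balls of radius $o(\lambda_n)$. Since $\G\ge0$ on each piece and on the remainder, \eqref{inter} follows.
\end{proof}

Droplets exist. Indeed, the Concentration Theorem shows that $e_*=\inf_{m\in\MM_0}I_0(m)/m$. Masses approaching this infimum stay bounded, and they stay away from zero by \eqref{small}. We apply Lemma \ref{drops} to the corresponding minimizers.

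By \eqref{inter}, a sequence of droplets cannot split. So droplets form a compact subset of $H^1$ modulo translations, and
\[
\Sc:=\big\{(\|u\|^2,\ \max\phi_{u^2}):\ u\text{ is a droplet}\big\}\cup\{(0,0)\}
\]
is a compact subset of $\R^2$.

Fix distinct sites $y_1,\dots,y_K\in\R^3$ and numbers $z_k>0$. For a configuration $s=((m_k,p_k))_k\in\Sc^K$, define
\[
|s|:=\sum_km_k,\qquad \HH(s):=\sum_{k<l}\frac{m_km_l}{|y_k-y_l|}-\sum_kz_kp_k,\qquad h(\Lambda):=\min_{|s|\le\Lambda}\HH(s).
\]
This point-charge problem governs the molecules
\[
V_\eps(x):=\sum_{k=1}^K\frac{\eps z_k}{|x-y_k/\eps|}
\]
as $\eps\to0$. We write $\Theta_\eps(M):=\eps^{-1}\big(I_{V_\eps}(M)-e_*M\big)$.

\begin{Prop}\label{limit}
\begin{enumerate}
\item[(i)] If $s\in\Sc^K$ and $m$ is the mass of a droplet, then $\limsup_{\eps\to0}\Theta_\eps(|s|+m)\le\HH(s)$.
\item[(ii)] Suppose that $\eps_n\to0$, $M_n\in\MM_{V_{\eps_n}}$, $M_n\to M\le\Lambda$, and $\limsup\Theta_{\eps_n}(M_n)\le h(\Lambda)<0$. Then $M=|s|$ for some minimizer $s$ of $h(\Lambda)$.
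\end{enumerate}
\end{Prop}

\begin{proof}
(i) For each $k$ with $m_k>0$, take a droplet with data $(m_k,p_k)$ and place the maximum of its potential at $y_k/\eps$. Truncate it at radius $\eps^{-1/2}$ and restore its mass. By exponential decay, this changes its energy by $o(\eps)$. The sum of these functions has energy at most $e_*|s|+\eps\HH(s)+o(\eps)$. Now use \eqref{binding} and $I_0(m)=e_*m$.

(ii) Let $u_n\ge0$ be minimizers. They have negative energy, and Hardy's inequality gives $\int V_{\eps_n}u_n^2\le C\eps_n\|\nabla u_n\|$. So they are bounded in $H^1$, and $\G(u_n)\le C\eps_n$. We apply Lemma \ref{drops}. The droplet masses add up to $M$, and by \eqref{inter} the centers are at least $c/\eps_n$ apart. Along a subsequence, $\eps_nx_n^i\to Y^i\in\R^3\cup\{\infty\}$, and the finite limits are distinct.

Let $(m_k,p_k)$ be the data of the droplet with $Y^i=y_k$, or $(0,0)$ if there is none. This defines a configuration $s$ with $|s|\le M\le\Lambda$. The decomposition gives $\phi_{u_n^2}(y_k/\eps_n)\le p_k+o(1)$. With \eqref{inter}, we obtain
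\[
h(\Lambda)\ge\sum_{\substack{i<j\\ Y^i,Y^j\ne\infty}}\frac{m^im^j}{|Y^i-Y^j|}-\sum_kz_kp_k\ge\HH(s)\ge h(\Lambda).
\]
So $s$ is a minimizer, and some site is occupied because $h(\Lambda)<0$. Equality in the middle step then shows that every finite $Y^i$ is a site.

It remains to exclude $Y^i=\infty$. In that case we apply Lemma \ref{cut} about the origin, with $L=|x_n^i|/4\gg1/\eps_n$. The cut separates this droplet from one at an occupied site, so the interaction term is at least $c/L$. On the support of $\eta$ we have $V_{\eps_n}\le C\eps_n/L$. Hence
\[
\E_{V_{\eps_n}}(u_n)-\E_{V_{\eps_n}}(\zeta u_n)-\E_0(\eta u_n)\ge\frac{c-C\eps_n}L-CL^{-8/7}>0
\]
for large $n$. This contradicts \eqref{binding}. Thus all droplets sit at sites, and $M=|s|$.
\end{proof}

The next lemma, proved in Appendix \ref{appA}, provides sites that accept droplets only in pairs.

\begin{Lem}\label{sites}
For every $Q\ge1$ there are $12Q$ sites $y_k$, numbers $z_k>0$, a droplet mass $m_*$ and a number $A_0>0$ with the following property. Let $A_j:=A_0+2jm_*$ for $j=0,\dots,Q$. Then every minimizer $s$ of $h(A_j+\frac32m_*)$ satisfies $\big||s|-A_j\big|<m_*/4$.
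\end{Lem}

\begin{proof}[Proof of Theorem \ref{T2}]
Take the data of Lemma \ref{sites} and fix $j$. Let $\Lambda_j:=A_j+\frac32m_*$. Occupying a single site shows that $h(\Lambda_j)<0$. Choose a minimizer $s_j$ of $h(\Lambda_j)$ and put
\[
M_j:=|s_j|+m_*\in\big(A_j+\tfrac34m_*,\ A_j+\tfrac54m_*\big).
\]
By Proposition \ref{limit}(i), $\limsup_{\eps\to0}\Theta_\eps(M_j)\le h(\Lambda_j)$. Part (ii) and Lemma \ref{sites} then show that, for all small $\eps$,
\begin{equation}\label{window}
M\in\MM_{V_\eps},\quad M\le M_j,\quad\Theta_\eps(M)\le\Theta_\eps(M_j)\quad\Longrightarrow\quad|M-A_j|<m_*/4 .
\end{equation}
Taking $M=M_j$ shows that $M_j\notin\MM_{V_\eps}$.

Next, apply the Concentration Theorem to $I_{V_\eps}(M_j)$. Since $I_0(m)\ge e_*m$, the retained mass $m^0$ satisfies the three conditions in \eqref{window}. So $\MM_{V_\eps}$ meets each of the $Q+1$ intervals $(A_j-m_*/4,A_j+m_*/4)$. Consecutive intervals are separated by the points $M_j$, which it omits.
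\end{proof}

\appendix

\section{Appendix: Construction of the sites}\label{appA}

\begin{proof}[Proof of Lemma \ref{sites}]
\emph{Step 1: six points.} We use a slight variant of the planar configuration of \cite{DLN}. It consists of three pairs, in this order:
\[
(\pm1,0,0),\qquad(\pm\tfrac{12}5,0,0),\qquad(0,\pm1,0).
\]
Consider $\sum_{k<l}\tau_k\tau_l/|y_k-y_l|$ for $\tau\in\{\pm1\}^6$. Label a pair E if its two signs are equal and O if they are opposite.

The three pairs contribute $\pm\frac12$, $\pm\frac5{24}$ and $\pm\frac12$, with the plus sign for E. The first two pairs interact with energy $\pm2(\frac57+\frac5{17})$ if both are E, and $\pm2(\frac57-\frac5{17})$ if both are O. The third pair interacts with the first with energy $\pm2\sqrt2$, and with the second with energy $\pm\frac{20}{13}$, when the two pairs involved are both E. All other interactions between pairs vanish. To three decimals, the least values are:
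\[
\begin{array}{cccccccc}
\rm EEE&\rm EEO&\rm EOE&\rm OEE&\rm EOO&\rm OEO&\rm OOE&\rm OOO\\
-2.098&-1.808&-2.037&-1.330&-0.208&-0.792&-1.049&-2.049
\end{array}
\]
The minimum is attained only at $\tau=\pm(1,1,-1,-1,-1,-1)$; the next value within EEE is $-1.142$.

The function
\[
P_0(\sigma):=\sum_{k<l}\frac{(\sigma_k-\frac12)(\sigma_l-\frac12)}{|y_k-y_l|},\qquad\sigma\in[0,1]^6,
\]
is affine in each variable. A minimizer that is not a vertex would therefore produce two adjacent minimizing vertices. So the only minimizers are $(1,1,0,0,0,0)$ and $(0,0,1,1,1,1)$, which occupy two and four sites.

\emph{Step 2: $Q$ copies.} For small $\kappa>0$, place $Q$ copies of these six points in the plane $x_3=0$, at mutual distances at least $\kappa^{-2}$. Call the points $y_1,\dots,y_{6Q}$. With $|\sigma|:=\sum_k\sigma_k$, let
\[
P(\sigma):=\sum_{k<l}\frac{(\sigma_k-\frac12)(\sigma_l-\frac12)}{|y_k-y_l|}-\kappa|\sigma|
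=:\sum_{k<l}\frac{\sigma_k\sigma_l}{|y_k-y_l|}-\sum_k\beta_k\sigma_k+P(0).
\]
Let $\sigma^j$ equal the four-site minimizer on $j$ copies and the two-site minimizer on the others, so that $|\sigma^j|=2Q+2j$. We claim that for small $\kappa$,
\begin{equation}\label{even}
\sigma\in[0,1]^{6Q},\quad|\sigma|\le|\sigma^j|+\tfrac32,\quad P(\sigma)\le P(\sigma^j)\quad\Longrightarrow\quad\big||\sigma|-|\sigma^j|\big|<\tfrac14 .
\end{equation}
Indeed, the hypotheses give
\[
0\le\sum_{\rm copies}(P_0-\min P_0)\le\kappa\big(|\sigma|-|\sigma^j|\big)+O(\kappa^2).
\]
Hence $|\sigma|\ge|\sigma^j|-O(\kappa)$, and by Step 1, $|\sigma|$ is within $o(1)$ of an even integer. This proves \eqref{even}. We fix such a $\kappa$.

\emph{Step 3: selecting a droplet mass.} Let $\vartheta$ be the maximum of $p/m$ over the compact set $\Sc\setminus\{(0,0)\}$, and let $m_*$ be the largest mass at which it is attained. Let $p_\sharp$ be the maximum of $p$ over $\Sc$, and let $m_\sharp$ be the smallest mass at which it is attained. For $\delta>0$ put
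\[
y_k':=y_k+(0,0,\delta),\qquad B_k:=\sum_l\frac{m_\sharp}{|y_k-y_l'|},\qquad z_k:=\frac{B_k+m_*\beta_k}\vartheta .
\]
Then $z_k\to+\infty$ as $\delta\to0$. For $s\in\Sc^{6Q}$, with $\sigma_k:=m_k/m_*$, define
\[
\tilde\HH(s):=\sum_{k<l}\frac{m_km_l}{|y_k-y_l|}+\sum_k(B_km_k-z_kp_k)
=\sum_kz_k(\vartheta m_k-p_k)+m_*^2\big(P(\sigma)-P(0)\big).
\]
Let $s$ minimize $\tilde\HH$ subject to $|\sigma|\le|\sigma^j|+\frac32$. We compare it with the configuration $(m_*\sigma^j_k,\vartheta m_*\sigma^j_k)_k$. This gives $P(\sigma)\le P(\sigma^j)$ and $0\le\vartheta m_k-p_k\le C/z_k$.

As $\delta\to0$, every limit of such minimizers has $p_k=\vartheta m_k$, and hence $0\le\sigma_k\le1$. By \eqref{even} and compactness, we can fix $\delta$ so small that all minimizers satisfy $\big||\sigma|-|\sigma^j|\big|<\frac14$, for every $j$.

\emph{Step 4: the second nuclei.} We add the $6Q$ sites $y_k'$, all with the same coefficient $z'$, and set $A_0:=6Qm_\sharp+2Qm_*$. Write $(m_k',p_k')$ for the data at these sites. Up to an additive constant,
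\[
\HH=z'\sum_k(p_\sharp-p_k')+\HH_1,
\]
where $\HH_1$ is continuous and independent of $z'$. The constraint $|s|\le A_j+\frac32m_*$ allows all $p_k'$ to equal $p_\sharp$. So as $z'\to\infty$, every limit of constrained minimizers has $p_k'=p_\sharp$ for all $k$, and minimizes $\HH_1$ among the admissible configurations with this property.

On these configurations, $\HH_1$ is strictly increasing in each $m_k'$. Hence $m_k'=m_\sharp$ in the limit. Then $\HH_1$ equals $\tilde\HH$ plus a constant, and the constraint becomes that of Step 3. Every limit therefore satisfies $\big||s|-A_j\big|<m_*/4$. By compactness, so does every minimizer when $z'$ is large.
\end{proof}

\section{Appendix: Sign of the Lagrange multiplier}\label{appB}

For small $m$ we have
\begin{equation}\label{small}
-Cm^{5/3}\le I_0(m)\le-cm^{5/3}.
\end{equation}
The lower bound follows from $\int|u|^{8/3}\le C\|\nabla u\|\,\|u\|^{5/3}$. For the upper bound, fix $g\in C_c^\infty$ with $\|g\|=1$, and take $u=m^{1/2}\lambda^{3/2}g(\lambda x)$ with $\lambda=\delta m^{1/3}$. Then $\E_0(u)\le(C\delta^2-c\delta)m^{5/3}+O(m^{7/3})$, and we fix $\delta$ small.

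\begin{proof}[Proof of Proposition \ref{mu}]
Inequality \eqref{binding} holds for this class of potentials \cite[Proposition 2.1]{AAB}. Let $u$ be a minimizer of mass $M$, and let $f(s):=\E_V(\sqrt s\,u)$. Then $f'(1)=\mu M$, and $f''\le C\big(\int|u|^{10/3}+D(u^2)\big)$ on $[\frac12,1]$. For small $m\le M/2$, \eqref{binding} gives $f(1)\le f(1-m/M)+I_0(m)$. By Taylor's formula and \eqref{small},
\begin{equation}\label{mubound}
-\mu\ge c\,m^{2/3}-\frac{Cm}{M^2}\Big(\int|u|^{10/3}+D(u^2)\Big).
\end{equation}
The right side is positive when $m$ is small enough.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AAB} L. Aguirre Salazar, S. Alama, L. Bronsard, \emph{Mass splitting in the Thomas--Fermi--Dirac--von Weizs\"acker model with background potential}, J. Math. Phys. 61 (2020); arXiv:1910.02104.
\bibitem{AS} M. Aizenman, B. Simon, \emph{Brownian motion and Harnack inequality for Schr\"odinger operators}, Comm. Pure Appl. Math. 35 (1982), 209--273.
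\bibitem{BBL} R. Benguria, H. Brezis, E. H. Lieb, \emph{The Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, Comm. Math. Phys. 79 (1981), 167--180.
\bibitem{BL} R. Benguria, E. H. Lieb, \emph{The most negative ion in the Thomas--Fermi--von Weizs\"acker theory of atoms and molecules}, J. Phys. B 18 (1985), 1045--1059.
\bibitem{CW} L. Chen, Y. Wu, \emph{A complete resolution of the ionization conjecture in molecular Thomas--Fermi--Dirac--von Weizs\"acker theory}, arXiv:2610.09997.
\bibitem{CG} O. Chodosh, M. Gianocca, \emph{No compromise in the liquid drop model}, arXiv:2608.11517.
\bibitem{dPF} M. del Pino, P. Felmer, \emph{Local mountain passes for semilinear elliptic problems in unbounded domains}, Calc. Var. Partial Differential Equations 4 (1996), 121--137.
\bibitem{DHL} K. Deng, M. Hu, S. Luo, \emph{On minimizers of Gamow's liquid drop model under external fields}, arXiv:2612.39197.
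\bibitem{DLN} S. Di Marino, M. Lewin, L. Nenna, \emph{Ground state energy is not always convex in the number of electrons}, J. Phys. Chem. A 128 (2024); arXiv:2409.08632.
\bibitem{FNV} R. L. Frank, P. T. Nam, H. Van Den Bosch, \emph{The ionization conjecture in Thomas--Fermi--Dirac--von Weizs\"acker theory}, Comm. Pure Appl. Math. 71 (2018), 577--614.
\bibitem{LeBris} C. Le Bris, \emph{Some results on the Thomas--Fermi--Dirac--von Weizs\"acker model}, Differential Integral Equations 6 (1993), 337--353.
\bibitem{Lieb81} E. H. Lieb, \emph{Thomas--Fermi and related theories of atoms and molecules}, Rev. Mod. Phys. 53 (1981), 603--641.
\bibitem{Lieb84} E. H. Lieb, \emph{Bound on the maximum negative ionization of atoms and molecules}, Phys. Rev. A 29 (1984), 3018--3028.
\bibitem{Lions} P.-L. Lions, \emph{Solutions of Hartree--Fock equations for Coulomb systems}, Comm. Math. Phys. 109 (1987), 33--97.
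\bibitem{LO} J. Lu, F. Otto, \emph{Nonexistence of a minimizer for Thomas--Fermi--Dirac--von Weizs\"acker model}, Comm. Pure Appl. Math. 67 (2014), 1605--1617.
\bibitem{NV} P. T. Nam, H. Van Den Bosch, \emph{Nonexistence in Thomas--Fermi--Dirac--von Weizs\"acker theory with small nuclear charges}, Math. Phys. Anal. Geom. 20 (2017), article 6.
\bibitem{Ricaud} J. Ricaud, \emph{Symmetry breaking in the periodic Thomas--Fermi--Dirac--von Weizs\"acker model}, Ann. Henri Poincar\'e 19 (2018); arXiv:1703.07284.
\bibitem{Solovej} J. P. Solovej, \emph{Universality in the Thomas--Fermi--von Weizs\"acker model of atoms and molecules}, Comm. Math. Phys. 129 (1990), 561--598.
\bibitem{Wu} S. Wu, \emph{Uniform ionization bounds in molecular Thomas--Fermi--Dirac--von Weizs\"acker theory}, arXiv:2611.30418.
\end{thebibliography}

\end{document}
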